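\documentclass[11pt]{article}
\usepackage{indentfirst,amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{\LARGE\bf A short proof of the attainability threshold for inequalities of Bliss--Moser type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the functional
\[
I^c(u)=\int_0^1e^{(\beta(s)+c)u(s)^2}\,ds,\qquad
\beta(s)=\frac{\log\frac es+\log\log\frac es}{s},
\]
for $u\in H^1(0,1)$ with $u(0)=0$ and $\int_0^1|u'|^2ds=1$. Guo, Luo and Ruf showed that its concentration level is $1+e^2$, and that it has a maximizer exactly when $c$ lies in a closed half-line $[c_0,\infty)$. We give a short, self-contained proof of both results. It rests on the exponential Hardy inequality
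\[
\int_0^b\frac{u^2}{s^2}\,e^{u^2/s}\,ds\le\exp\Big(1+\int_0^b|u'|^2\,ds\Big),\qquad u(0)=0,
\]
which follows by completing a square. The critical Bliss--Moser inequality of do \'O, Ruf and Ubilla comes out of the same argument.
\end{abstract}

\section{Introduction}

On a bounded planar domain $\Omega$, the inequality of Trudinger \cite{Trudinger} and Moser \cite{Moser} says that $\int_\Omega e^{4\pi u^2}dx$ is bounded on the unit ball of $H_0^1(\Omega)$. This functional is not weakly continuous, so a maximizing sequence might concentrate. Carleson and Chang \cite{CC} obtained a maximizer on the disc by computing the highest level that concentrating sequences reach and then exceeding it. Other domains were treated by Struwe \cite{Struwe} and Flucher \cite{Flucher}. Lower order perturbations can destroy the maximizer; see Thizy \cite{Thizy}.

A one-dimensional relative of this problem is due to do \'O, Ruf and Ubilla \cite{DRU}. Put
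\[
\beta_\gamma(s)=\frac{\log\frac es+\gamma\log\log\frac es}{s},\qquad
I_\gamma(u)=\int_0^1e^{\beta_\gamma(s)u(s)^2}\,ds,
\]
and
\[
B=\Big\{u\in H^1(0,1):u(0)=0,\ \int_0^1|u'|^2ds\le1\Big\},\quad
E=\Big\{u\in B:\int_0^1|u'|^2ds=1\Big\}.
\]
They proved that $\sup_EI_\gamma<\infty$ if and only if $\gamma\le1$. For the extension to $W^{1,N}$ and the link with the inequalities of Bliss \cite{Bliss}, see \cite{GLR1}.

The three theorems below were proved by Guo, Luo and Ruf \cite{GLR}. The first concerns the subcritical range.

\begin{theorem}\label{ThA}
Let $0\le\gamma<1$. If $u_j\in E$ and $u_j\rightharpoonup u$ in $H^1(0,1)$, then $I_\gamma(u_j)\to I_\gamma(u)$.
\end{theorem}

In the critical case we write $\beta=\beta_1$ and
\[
I^c(u)=\int_0^1e^{(\beta(s)+c)u(s)^2}\,ds\quad(c\in\R),\qquad L=1+e^2.
\]
A \emph{normalized concentrating sequence} (NCS) is a sequence in $E$ that converges weakly to $0$.

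\begin{theorem}\label{ThB}
For every $c\in\R$,
\[
\sup_{u\in E}I^c(u)<\infty\qquad\text{and}\qquad
\sup_{(u_j)\in\mathrm{NCS}}\ \limsup_{j\to\infty}I^c(u_j)=1+e^2.
\]
\end{theorem}

\begin{theorem}\label{ThC}
There is a unique $c_0\in\R$ such that $\sup_{u\in E}I^c(u)$ is attained if and only if $c\ge c_0$.
\end{theorem}

The purpose of this paper is to give a simpler proof of Theorems \ref{ThB} and \ref{ThC}. As in \cite{GLR}, the main point is that $I^c(u)<L$ whenever $\|u\|_\infty$ is small. We derive this from the following inequality, proved in the Appendix.

\begin{proposition}\label{Hardy}
Let $b>0$ and $u\in H^1(0,b)$ with $u(0)=0$. Then
\begin{equation}\label{eq:H}
\int_0^b\frac{u^2}{s^2}\,e^{u^2/s}\,ds\le\exp\Big(1+\int_0^b|u'|^2\,ds\Big).
\end{equation}
\end{proposition}

The argument is simpler than that of \cite{GLR} in three respects.

First, \eqref{eq:H} has no error term and does not involve the maximum of $u^2/s$. It takes the place of the asymptotic estimate \cite[Proposition 7.1]{GLR}, and we apply it once, on the set where $u^2/s\ge3/4$. The comparison with broken-line functions, the three-region analysis and the optimization over the height of the peak are no longer needed.

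Second, the concentration-compactness alternative reduces to dominated convergence. It does not use the inequality of \cite{DRU}, which we recover as a consequence.

Third, boundedness, attainment, non-attainment and the endpoint $c=c_0$ all follow from one fact: functions with $I^c(u)\ge L$ cannot converge weakly to zero.

Several ingredients are taken from \cite{GLR}. These are the statement of Lemma \ref{small}, the observation that its strictness comes from a factor close to $T/(T+\log T)$, the test functions of Lemma \ref{test}, and the convexity argument in Section 4. Section 2 is their proof of Theorem \ref{ThA} in condensed form, included for completeness.

The proof of \eqref{eq:H} combines two known devices. One is the completion of a square used for Hardy inequalities, as in Beesack \cite{Beesack}. The other is to take the distribution function of the integrand as a new variable. This is the one-dimensional form of the transport method, applied to Sobolev inequalities in \cite{CNV} and to Onofri's inequality in \cite{ABG,DEJ}. Related exponential inequalities on the half-line appear in \cite{CC,LZ}, and the constant $e$ is obtained as a limit of rescaled Bliss constants in \cite{GLR1}.

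\section{The proof of Theorem \ref{ThA}}

We begin with notation used throughout. For $u\in B$ and $0<s\le1$ let
\[
q(s)=\frac{u(s)^2}{s},\qquad g(s)=\frac es\log\frac es,\qquad\text{so that}\quad e^{\beta u^2}=g^{q}.
\]
The function $g$ is decreasing, $g\ge e$, and $g^\lambda\in L^1(0,1)$ for every $\lambda<1$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
u(s)^2\le q(s)\le\int_0^s|u'|^2\,d\tau\le1.
\end{equation}
Every sequence in $B$ has a subsequence that converges weakly to an element of $B$, and weak convergence in $H^1(0,1)$ implies uniform convergence. Also, $I^c(u)$ is nondecreasing in $c$.

\begin{proof}[Proof of Theorem \ref{ThA}]
We use the bound $\sup_BI^0<\infty$ from Theorem \ref{attain}, whose proof does not depend on Theorem \ref{ThA}. Let $u\in B$ and $0<s<r<1$. Treating the cases $q\le1/2$ and $q>1/2$ separately, we find
\[
e^{\beta_\gamma u^2}=g^q\Big(\log\frac es\Big)^{-(1-\gamma)q}
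\le g^{1/2}+\Big(\log\frac er\Big)^{-(1-\gamma)/2}g^q .
\]
Hence $\int_0^re^{\beta_\gamma u^2}ds\to0$ as $r\to0$, uniformly in $u\in B$. If $u_j\rightharpoonup u$, then $e^{\beta_\gamma u_j^2}\to e^{\beta_\gamma u^2}$ uniformly on each interval $[r,1]$, and the theorem follows.
\end{proof}

\section{Compactness and the concentration level $1+e^2$}

Compactness can fail only when the weak limit is zero.

\begin{proposition}\label{compact}
Let $u_j\in B$, $u_j\rightharpoonup u\not\equiv0$, and $c_j\to c\in\R$. Then
\[
I^{c_j}(u_j)\to I^c(u)<\infty.
\]
\end{proposition}

\begin{proof}
Choose $r,\eta\in(0,1)$ with $\int_r^1|u'|^2ds>\eta$. By weak lower semicontinuity, $\int_r^1|u_j'|^2ds>\eta$ for large $j$. Then \eqref{eq:CS} gives $u_j^2/s\le1-\eta$ on $(0,r]$, and so
\[
e^{(\beta+c_j)u_j^2}\le e^{|c|+1}\big(g^{1-\eta}+g(r)\big)\qquad\text{on }(0,1)
\]
for large $j$. The right side is integrable, and dominated convergence applies.
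\end{proof}

Next comes the estimate for functions of small amplitude.

\begin{lemma}\label{small}
For every $c\in\R$ there is $m_c>0$ such that
\[
u\in B,\quad\|u\|_\infty\le m_c\quad\Longrightarrow\quad I^c(u)<L.
\]
\end{lemma}

\begin{proof}
By monotonicity we may assume $c\ge0$. Write $m=\|u\|_\infty$. Each smallness condition imposed on $m$ below depends only on $c$. Put
\[
S=\big\{s\in(0,1]:q(s)\ge\tfrac34\big\},\qquad X=\int_0^1q(s)\,s^{-4/5}\,ds.
\]
The set $S$ is compact, since $q(s)\to0$ as $s\to0$ by \eqref{eq:CS}. We shall twice use the bound
\begin{equation}\label{eq:min}
\int_0^1\min\Big\{1,\frac rs\Big\}\,s^{-4/5}\,ds\le5r^{1/5}+\frac54r^{1/5}\le7r^{1/5}\qquad(r\ge0).
\end{equation}

\medskip
\noindent\textit{Step 1. The integral outside $S$.}
Where $q\le3/4$, convexity in $q$ gives
\[
e^{(\beta+c)u^2}-1\le(e^cg)^q-1\le\tfrac43\,q\,(e^cg)^{3/4}\le Kq\,s^{-4/5},
\]
with a constant $K>0$ depending only on $c$. Therefore
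\begin{equation}\label{eq:split}
I^c(u)-1\le KX+\int_Se^{(\beta+c)u^2}\,ds.
\end{equation}
Since $q\le\min\{1,m^2/s\}$, \eqref{eq:min} gives $X\le7m^{2/5}$. We take $m$ so small that $KX\le2$. If $S$ is empty, then $I^c(u)\le3<L$ and we are done.

\medskip
\noindent\textit{Step 2. The position of $S$.}
Assume that $S\ne\emptyset$, and set
\[
a=\min S,\qquad b=\max S,\qquad T=\log\frac eb,\qquad\varepsilon=\int_b^1|u'|^2\,ds.
\]
From $q(b)\ge3/4$ we get $b\le4m^2/3$. Thus $T$ is as large as we wish once $m$ is small. From $q(a)\ge3/4$ and \eqref{eq:CS} we get $\int_a^1|u'|^2ds\le1/4$, whence
\[
\tfrac{\sqrt3}2\sqrt b\le|u(b)|\le|u(a)|+\tfrac12\sqrt{b-a}\le\sqrt a+\tfrac12\sqrt b .
\]
So $b\le(\sqrt3+1)^2a\le e^3a$, and
\begin{equation}\label{eq:T}
\log\frac es\le T+3\qquad\text{on }S.
\end{equation}
For $s\ge b$ we have $|u(s)|\le\sqrt b+\sqrt{\varepsilon s}$. Hence $q\le2\varepsilon+2\min\{1,b/s\}$ on all of $(0,1]$, and \eqref{eq:min} gives
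\begin{equation}\label{eq:X}
X\le10\varepsilon+14b^{1/5}.
\end{equation}

\medskip
\noindent\textit{Step 3. The integral over $S$.}
Let $p=T+\log T-2$, and take $m$ so small that $p\ge10K$. On $S$ we have $g\ge g(b)=e^{p+2}$. We also have $e^{2(q-1)}\le q$ there, because $-\log q\le(1-q)/q\le2(1-q)$. Using \eqref{eq:T} and $q\le1$, we obtain
\[
g^q=g\cdot g^{q-1}\le\frac{e(T+3)}s\,e^{(p+2)(q-1)}\le\frac{T+3}{p}\,e^{1-p}\cdot\frac{pq}{s}\,e^{pq}\qquad\text{on }S.
\]
Proposition \ref{Hardy}, applied to $\sqrt p\,u$ on $(0,b)$, gives
\[
\int_0^b\frac{pq}{s}\,e^{pq}\,ds\le e^{1+p(1-\varepsilon)}.
\]
Moreover $u^2\le b$ on $S$, and $p\varepsilon\ge10K\varepsilon\ge KX-14Kb^{1/5}$ by \eqref{eq:X}. It follows that
\[
\int_Se^{(\beta+c)u^2}ds\le\frac{T+3}p\,e^{cb}\,e^{2-p\varepsilon}\le\kappa\,e^{2-KX},
\qquad
\kappa=\frac{(T+3)\,e^{cb+14Kb^{1/5}}}{T+\log T-2}.
\]
Since $b=e^{1-T}$, the numerator of $\kappa$ is $T+3+o(1)$ as $T\to\infty$. Hence $\kappa<1$ for small $m$. Now \eqref{eq:split} yields
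\[
I^c(u)-1<KX+e^{2-KX}\le e^2,
\]
because $x+e^{2-x}$ is decreasing on $[0,2]$.
\end{proof}

The value $L$ is approached along the extremals of the Bliss inequalities. After a change of variable, these are the test functions of \cite[Section 3]{GLR}.

\begin{lemma}\label{test}
There is an NCS $(u_k)$ such that $I^c(u_k)\to L$ for every $c\in\R$.
\end{lemma}

\begin{proof}
For $k\ge2$ and $s>0$ put
\[
a=e^{1-k},\qquad y=\frac1{1+(s/a)^k},\qquad h=y(1-y),\qquad U_k(s)=\frac{s\,y^{1/k}}{\sqrt a}.
\]
As $s$ runs from $0$ to $\infty$, $y$ decreases from $1$ to $0$, and
\[
\frac{ds}s=-\frac{dy}{kh},\qquad\frac{U_k^2}s=h^{1/k},\qquad U_k'=y\,\frac{U_k}s,\qquad0\le U_k\le\sqrt a.
\]
Changing variables and integrating by parts, we find
\[
N_k:=\int_0^\infty|U_k'|^2ds=\frac1k\int_0^1y^{1+\frac1k}(1-y)^{\frac1k-1}dy=\Big(1+\frac1k\Big)\int_0^1h^{1/k}\,dy.
\]
Now $|h^{1/k}-1-k^{-1}\log h|\le k^{-2}\log^2h$ and $\int_0^1\log h\,dy=-2$. Therefore
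\begin{equation}\label{eq:N}
N_k=1-\frac1k+O(k^{-2}).
\end{equation}
For each $r>0$ we have $\int_r^\infty|U_k'|^2ds\le a/r\to0$, so $\|U_k'\|_{L^2(0,1)}\to1$. Thus the functions $u_k=U_k/\|U_k'\|_{L^2(0,1)}\in E$ tend to $0$ uniformly, and their energy concentrates at the origin. In particular they form an NCS.

We have $u_k^2/s\ge Q:=h^{1/k}/N_k$, and so
\[
I^0(u_k)-1\ge\int_{y(1)}^1\frac{s\,\big(g(s)^Q-1\big)}{kh}\,dy,\qquad s=a\Big(\frac{1-y}y\Big)^{1/k},
\]
where $y(1)\le a^k\to0$. Fix $y\in(0,1)$ and let $k\to\infty$. Then $\log(e/s)=k+o(1)$. Together with \eqref{eq:N}, this gives
\[
s\to0,\qquad\frac{s\,g(s)}k\to e,\qquad\frac{\log g(s)}k\to1,\qquad k(Q-1)\to1+\log h.
\]
Hence $g(s)^{Q-1}\to eh$, and the nonnegative integrand tends to $e^2$. By Fatou's lemma, $\liminf I^0(u_k)\ge L$. Finally, for large $k$, Lemma \ref{small} gives
\[
e^{-|c|\,\|u_k\|_\infty^2}\,I^0(u_k)\le I^c(u_k)<L,
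\]
so $I^c(u_k)\to L$.
\end{proof}

Every NCS tends to $0$ uniformly. Lemmas \ref{small} and \ref{test} therefore show that the concentration level of $I^c$ is $1+e^2$, which is the second assertion of Theorem \ref{ThB}.

\section{Boundedness, and attainment for large $c$}

Define
\[
\mathcal A=\{c\in\R:\ I^c(u)\ge L\ \text{for some }u\in B\}.
\]
By Lemma \ref{small}, the inequality $I^c(u)\ge L$ forces $\|u\|_\infty>m_c$. Since weak convergence implies uniform convergence, the following holds for each fixed $c$:
\begin{equation}\label{eq:key}
\begin{gathered}
\text{if $u_j\in B$ and $I^c(u_j)\ge L$ for all $j$, then a subsequence}\\
\text{of $(u_j)$ converges weakly to some $u\in B\setminus\{0\}$.}
\end{gathered}
\end{equation}
The next result completes the proof of Theorem \ref{ThB}.

\begin{theorem}\label{attain}
For every $c\in\R$ we have $\sup_BI^c<\infty$, and $\sup_EI^c$ is attained if and only if $c\in\mathcal A$. Every $c\ge3\log(1+e^2)$ belongs to $\mathcal A$.
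\end{theorem}

\begin{proof}
If $c\notin\mathcal A$, then $I^c<L$ on $B$. By Lemma \ref{test}, $\sup_EI^c$ equals $L$, so it is not attained.

If $c\in\mathcal A$, choose $u_j\in B$ with $L\le I^c(u_j)\to\sup_BI^c\in[L,\infty]$. By \eqref{eq:key} and Proposition \ref{compact}, there is $u\in B\setminus\{0\}$ with $I^c(u)=\sup_BI^c<\infty$. Let $r=\int_0^1|u'|^2ds\in(0,1]$. Then $u/\sqrt r\in E$. Since $e^{rx}-1\le r(e^x-1)$ for all real $x$,
\[
0<I^c(u)-1\le r\big(I^c(u/\sqrt r)-1\big)\le r\big(I^c(u)-1\big).
\]
Hence $r=1$, and $u$ is a maximizer in $E$.

For the last assertion take $u(s)=s$. Jensen's inequality gives $I^c(u)\ge\int_0^1e^{cs^2}ds\ge e^{c/3}$.
\end{proof}

\section{Non-attainment for very negative $c$}

\begin{theorem}\label{nonattain}
The set $\mathcal A$ is bounded from below.
\end{theorem}

\begin{proof}
Otherwise there are $c_j\le0$ and $u_j\in B$ with $c_j\to-\infty$ and $I^{c_j}(u_j)\ge L$. Then $I^0(u_j)\ge L$, so by \eqref{eq:key} we may assume that $u_j\rightharpoonup u\not\equiv0$. For each fixed $c$ we have $I^c(u_j)\ge I^{c_j}(u_j)\ge L$ when $j$ is large. Proposition \ref{compact} then gives
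\[
L\le I^c(u)<\infty\qquad\text{for every }c\in\R.
\]
As $c\to-\infty$, however, dominated convergence with the majorant $e^{\beta u^2}$ shows that $I^c(u)\to|\{u=0\}|\le1$. This is a contradiction.
\end{proof}

\section{The threshold $c_0$}

\begin{proof}[Proof of Theorem \ref{ThC}]
By Theorems \ref{attain} and \ref{nonattain}, the number $c_0=\inf\mathcal A$ is finite. Monotonicity in $c$ gives $(c_0,\infty)\subset\mathcal A$. For $j\ge1$ choose $u_j\in B$ with $I^{c_0+1/j}(u_j)\ge L$. Then $I^{c_0+1}(u_j)\ge L$, so by \eqref{eq:key} a subsequence converges weakly to some $u\in B\setminus\{0\}$. Proposition \ref{compact} gives $I^{c_0}(u)\ge L$. Thus $\mathcal A=[c_0,\infty)$. By Theorem \ref{attain}, this is exactly the set of $c$ for which $\sup_EI^c$ is attained, and that property determines $c_0$.
\end{proof}

\begin{remark}
The proof gives $c_0\le3\log(1+e^2)$. Like the proof in \cite{GLR}, it does not decide the sign of $c_0$.
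\end{remark}

\section{Appendix. Proof of the exponential Hardy inequality}

\begin{proof}[Proof of Proposition \ref{Hardy}]
Let $q=u^2/s$, fix $a\in(0,b)$, and put
\[
Z=\int_a^b\frac qs\,e^{q}\,ds.
\]
By monotone convergence as $a\to0$, it is enough to show that $\log Z\le1+\int_0^b|u'|^2ds$ whenever $Z>0$. On $[a,b]$ consider the probability measure and its tail function
\[
d\mu=\frac1Z\,\frac qs\,e^q\,ds,\qquad\theta(s)=\mu([s,b]).
\]
The function $\theta$ is $C^1$ and nonincreasing, with $\theta(a)=1$, $\theta(b)=0$ and $d\mu=-\theta'ds$. It therefore carries $\mu$ to Lebesgue measure on $[0,1]$.

Since $q'=2uu'/s-q/s$, we have the identity
\[
|u'|^2=\Big(u'-\theta\,\frac us\Big)^2+\theta q'+\theta(1-\theta)\,\frac qs .
\]
We drop the square and integrate over $[a,b]$, using
\[
\int_a^b\theta q'\,ds=-q(a)+\int q\,d\mu,\qquad
q(a)\le\int_0^a|u'|^2ds,\qquad
\frac qs\,ds=Ze^{-q}\,d\mu .
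\]
The result is
\[
\int_0^b|u'|^2\,ds\ge\int\Big(q+Z\theta(1-\theta)\,e^{-q}\Big)\,d\mu .
\]
For $\lambda>0$, the inequality $e^x\ge1+x$ with $x=\log\lambda-q$ reads $q+\lambda e^{-q}\ge1+\log\lambda$. Take $\lambda=Z\theta(1-\theta)$, which is positive $\mu$-almost everywhere. Then
\[
\int_0^b|u'|^2\,ds\ge1+\log Z+\int_0^1\log\big(y(1-y)\big)\,dy=\log Z-1.\qedhere
\]
\end{proof}

\end{document}
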